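\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newcommand{\co}{\mathcal O}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\ci}{\mathcal I}
\newcommand{\cu}{\mathcal U}
\newcommand{\cx}{\mathcal X}
\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}
\newcommand{\bg}{\mathbf g}
\newcommand{\bv}{\mathbf v}
\newcommand{\St}{\mathrm{St}}
\newcommand{\bSt}{\mathbf{St}}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[]{$G$-Schubert varieties and the compatibly split subvarieties of group embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
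Let $X$ be an equivariant embedding of a connected reductive group $G$ in characteristic $p>0$. He and Thomsen constructed a Frobenius splitting of $X$ compatible with all $G$-Schubert varieties. We determine all subvarieties compatible with this splitting when $p$ is good, and so for every $p$ in type $A$. The irreducible $G$-stable ones are just the $G$-Schubert varieties if and only if $p$ does not divide the order of the Weyl group. For every $p$ and every projective $X$, we prove that a family of $G$-Schubert varieties is compatible with a stable splitting of $X$ along an ample divisor if and only if it has a common point. We also split $X$ compatibly with all $G$-Schubert varieties together with their translates by any given regular semisimple element.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p>0$, with opposite Borel subgroups $B,B^-$ and Weyl group $W$. An equivariant embedding of $G$ is a normal $G\times G$-variety $X$ with a dense open orbit isomorphic to $G$. A $G$-Schubert variety in $X$ is the sweep $\diag(G)\cdot V$ of the closure $V$ of a $B\times B$-orbit. In the wonderful compactification of an adjoint group these are the closures of Lusztig's $G$-stable pieces \cite{L2,He}.

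The main theorem of He and Thomsen \cite{HT2} has two parts. Every $X$ has a Frobenius splitting $\varphi$ compatible with all $G$-Schubert varieties. If $X$ is smooth, projective and toroidal, then each single $G$-Schubert variety is stably split along an ample divisor.

A splitting tells us most when all its compatible subvarieties are known. For the standard splittings of flag varieties they were found by Hague \cite{Ha} and by Knutson, Lam and Speyer \cite{KLS}. Perrin \cite{P} extended this to the $B\times B$-canonical splitting of a group embedding. For $\varphi$ the natural candidates are the intersections of $G$-Schubert varieties with $B\times B^-$-orbit closures, whose geometry was studied by He and Lu \cite{HL}. However, the criterion of \cite{KLS} requires normal strata, and $G$-Schubert varieties need not be normal \cite[Sect.~11]{HT2}. It turns out that the candidates do not always exhaust the list.

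We strengthen the theorem of He and Thomsen in three ways.

\begin{enumerate}
\item \emph{The converse.} For good $p$ we list all subvarieties compatible with $\varphi$ (Theorem~\ref{main}). Each piece $S$ has its own Weyl group, and each $p$-subgroup $Q$ of that group defines a closed subset $S_Q\subset S$. When $X$ is smooth, projective and toroidal, the irreducible compatible subvarieties are the components of the intersections of the $\overline{S_Q}$ with $B\times B^-$-orbit closures. For other projective $X$ they are the images of these. In particular, the $G$-Schubert varieties are the only irreducible $G$-stable compatible subvarieties if and only if $p\nmid|W|$.

\item \emph{Ample divisors.} Let $X$ be any projective embedding, in any characteristic $p$. A family of $G$-Schubert varieties is compatible with one stable splitting of $X$ along an ample divisor if and only if its members have a common point (Theorem~\ref{ample}). For the maximal such families we find all divisors along which a compatible stable splitting exists.

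\item \emph{Two families at once.} If $g\in G$ is regular semisimple, one splitting of $X$ is compatible with all $G$-Schubert varieties and all their translates by $(g,1)$. For the wonderful compactification of a simple group, no other $g\ne1$ has this property (Theorem~\ref{two}).
\end{enumerate}

To illustrate (1), take $X=G=GL_n$. The irreducible conjugation-stable compatible subvarieties then correspond to the partitions $n=\sum q_i$ into powers of $p$. Each consists of the matrices with characteristic polynomial of the form $\prod(x-a_i)^{q_i}$.

One might hope to remove the extra subvarieties by choosing another splitting. We show that for every $p$ this is impossible in the wonderful compactification of $PGL_{p+2}$. For bad $p$ we reduce the classification to the $G$-stable case, but we do not complete it. The list in (1) is incorrect for $G_2$ when $p=2$.

Statement (2), and statement (3) for a general translate, are proved for a class of subgroups of $G\times G$ that also yields the $\mathcal R$-Schubert varieties of \cite[Sect.~12]{HT2}. Its defining dominance condition comes from \cite{HT3}, where it is used for flag varieties together with a hypothesis on good filtrations or on $p$.

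By (2), sections of a nef line bundle on $X$ restrict surjectively to any union of $G$-Schubert varieties with a common point. This answers the question in \cite[Rem.~10.6]{HT2}. For a single $G$-Schubert variety, \cite[Cor.~10.5]{HT2} reduces that question to $G\times G$-orbit closures. Restriction theorems for orbit closures were proved by Tange \cite{Ta}, and our first choice of ample divisor is like his.

Section 2 fixes notation and Section 3 collects general facts on Frobenius splitting. Section 4 constructs the splittings and proves (3). Section 5 proves (2) and treats cohomology. Section 6 describes $\varphi$ on a $G$-stable piece, and Section 7 proves (1). Section 8 contains the two examples.

\section{Notation}

\subsection{Groups}
Put $T=B\cap B^-$, and let $U^-$ be the unipotent radical of $B^-$. We write $R\supset R^+\supset\Delta$ for the roots, positive roots and simple roots, and $\rho$ for half the sum of $R^+$. For $J\subset\Delta$ we have the root subsystem $R_J$, the parabolic subgroup $P_J=L_JU_J$, the opposite unipotent radical $U_J^-$, the Weyl group $W_J$, and the set $W^J$ of shortest representatives for $W/W_J$. The prime $p$ is \emph{good} if it divides no nonzero coefficient of a root in the basis $\Delta$. Bad primes divide $|W|$.

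Let $G_{\rm sc}$ be the simply connected cover of $(G,G)$. Put $\bG=(G_{\rm sc}\times Z(G)^\circ)^2$, and let $\bB$ be its Borel subgroup over $B\times B$. When $G$ or one of its subgroups acts on an embedding, it acts diagonally. Varieties are reduced and may be reducible.

\subsection{The Steinberg module}
The Steinberg module $\St$ of $G_{\rm sc}$ is the Weyl module of highest weight $(p-1)\rho$. Let $v_+$ and $v_-$ be highest and lowest weight vectors. The module is simple and selfdual. As a restricted Lie algebra module it is induced from the line $kv_+$. Its character is $\delta^{p-1}$, where $\delta$ is the Weyl denominator \cite[II.3.18]{J}.

We regard $\bSt=\St\boxtimes\St$ as a $\bG$-module, and put
$$\bv_\pm=v_\pm\otimes v_\pm,\qquad b_0=v_+\otimes v_-.$$
Let $\nu$ span the line of diagonal invariants in $\bSt$.

\subsection{Embeddings}\label{emb}
An embedding is \emph{toroidal} if it maps equivariantly to the wonderful compactification of $G_{\rm ad}$, extending $G\to G_{\rm ad}$. By Sumihiro's theorem, every embedding is covered by $G\times G$-stable open subsets of projective embeddings. Every projective embedding $X$ has a \emph{toroidal resolution}, that is, an equivariant birational morphism $\tilde X\to X$ from a smooth projective toroidal embedding \cite[Prop.~6.2.5]{BK}. The $B\times B$-orbits in an embedding are affine and finite in number, and their closures are normal \cite{HT1}.

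\section{Generalities on Frobenius splitting}

\subsection{Compatibility}
Let $F$ be the absolute Frobenius morphism and $\cm$ a line bundle on a variety $X$. A map $\theta:F^e_*\cm\to\co_X$ is \emph{compatible} with a closed subvariety $Y$ if $\theta(\ci_Y\cm)\subset\ci_Y$. For irreducible $Y$ this can be tested at the generic point.

Ideals stable under a splitting are radical. The compatible subvarieties of a splitting are closed under unions, intersections and taking components. A splitting pushes forward along a proper morphism $f$ with $f_*\co=\co$, and images of compatible subvarieties are compatible \cite[Sect.~1.1--1.2]{BK}.

Let $\mathbb K'/\mathbb K$ be a finite separable field extension. Then $\mathbb K'=\mathbb K'^p\otimes_{\mathbb K^p}\mathbb K$. Hence a splitting $\varphi$ of $\mathbb K$ extends uniquely to $\mathbb K'$, by $\varphi(y^px)=y\varphi(x)$. The formula shows that the extension commutes with traces and with $\mathbb K$-automorphisms (cf.\ \cite{ST}).

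\subsection{Stable splittings along divisors}\label{coh}
A \emph{stable splitting along} an effective Cartier divisor $E$ is a map $F^e_*\co_X(E)\to\co_X$ sending the canonical section to $1$. Suppose that $X$ is projective, $E$ is ample, and the map is compatible with $Y$. Then $Y$ is stably split along $E|_Y$, and nef line bundles on $Y$ have no higher cohomology. Moreover, ${\rm H}^0(X,\cm)\to{\rm H}^0(Y,\cm)$ is surjective for nef $\cm$ on $X$ \cite[Prop.~3.4]{HT2}.

\begin{lem}\label{iterate}
Let $X$ be normal and irreducible, and let $\varphi$ be a splitting compatible with the support of $E$. For large $e$, the map $\varphi^e$ is a stable splitting along $E$. It is compatible with every irreducible $\varphi$-compatible subvariety not contained in $E$.
\end{lem}

\begin{proof}
Let $t$ be a uniformizer at a component of $E$ of multiplicity $n<p^e$. For $f$ regular there, $\varphi^e(t^{-n}f)=t^{-1}\varphi^e(t^{p^e-n}f)$ is regular. By normality, $\varphi^e$ maps $\co_X(E)$ into $\co_X$. Compatibility is tested at a generic point outside $E$.
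\end{proof}

\subsection{Centers}
Let $X$ be smooth and irreducible. A nonzero map $\theta:F_*\cm\to\co_X$ is a section of $\omega_X^{1-p}\otimes\cm^{-1}$. Let $E$ be its divisor. Let $Y$ be an irreducible subvariety, $\fm$ the maximal ideal of $\co_{X,Y}$, and $c$ a local equation of $E$. By Fedder's criterion \cite{Fe}, $\theta$ is compatible with $Y$ and induces a nonzero map on it exactly when
$$\fm c\subset\fm^{[p]}\quad\text{and}\quad c\notin\fm^{[p]}.$$
For any effective divisor $E$, we call $Y$ a \emph{center} of $E$ if these two conditions hold.

\begin{lem}\label{smooth}
Let $m:X'\to X$ be a smooth morphism of smooth irreducible varieties. An irreducible closed $Y'\subset X'$ is a center of $m^*E$ if and only if $Y=\overline{m(Y')}$ is a center of $E$ and $Y'$ is a component of $m^{-1}(Y)$.
\end{lem}

\begin{proof}
The map of local rings $(A,\fm)\to(A',\fm')$ at $Y$ and $Y'$ is flat with regular fiber. Complete regular parameters of $A$ to regular parameters of $A'$ by adding $y_1,\dots,y_s$. Then $Y'$ is a component of $m^{-1}(Y)$ exactly when $s=0$. In that case $\fm'=\fm A'$, and the claim follows from faithful flatness.

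If $s>0$, then $A'/\fm'^{[p]}$ is free over $A/\fm^{[p]}$, with $y_1$ part of a basis. So $y_1c\in\fm'^{[p]}$ forces $c\in\fm^{[p]}$, and $Y'$ is not a center.
\end{proof}

\section{Frobenius splitting of $H$-Schubert varieties}

\subsection{A family of maps}
Let $X$ be smooth, projective and toroidal, with reduced boundary $\partial X$. Let $D$ be the sum of the $B\times B$-stable prime divisors meeting $G$, and put $\tilde D=(w_0,w_0)D$. We use the following known result. The divisor $D+\tilde D+\partial X$ is anticanonical, and $(p-1)(D+\tilde D+\partial X)$ is the divisor of a splitting $\varphi_+$ compatible with every $B\times B$-orbit closure. See \cite[Prop.~6.2.6, Thm.~6.2.7]{BK}, \cite[Sect.~6--7]{HT1} and \cite[Sect.~9]{HT2}.

Put $\cl=\co_X((p-1)D)$. This bundle is $\bG$-linearized so that its canonical section is a $\bB$-eigenvector with the weight of $\bv_+$. We obtain an equivariant map
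$$\bSt\to{\rm H}^0(X,\cl),\qquad a\mapsto c_a,$$
with $c_{\bv_+}$ the canonical section. The $c_a$ generate $\cl$, since $D$ contains no $G\times G$-orbit. The divisor $(p-1)\partial X$ defines a $\bG$-equivariant map $\kappa:F_*\cl^2\to\co_X$. Set
$$\varphi_{a,b}(f)=\kappa(c_ac_bf),\qquad a,b\in\bSt,$$
and scale $\kappa$ so that $\varphi_{\bv_+,\bv_-}=\varphi_+$.

The formula $\langle a,b\rangle=\varphi_{a,b}(1)^p$ defines a nonzero invariant bilinear form on $\bSt$, which is therefore nondegenerate. The map $\varphi_{a,b}$ is a splitting up to a scalar exactly when $\langle a,b\rangle\neq0$.

The $k$-linear map $t\mapsto\kappa(t)^p$ is equivariant, and derivations kill its values. Hence
\begin{equation}\label{parts}
\varphi_{\xi a,b}(f)+\varphi_{a,\xi b}(f)+\varphi_{a,b}(\xi f)=0,\qquad \xi\in\Lie\bG .
\end{equation}

On $G$, the map $\kappa$ is determined by equivariance and by our scaling. So the operators $\varphi_{a,b}$ on $k(G)$ do not depend on $X$. By Section~\ref{emb} they are defined on every embedding.

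\begin{lem}\label{orbits}
Let $X$ be smooth, projective and toroidal. The map $\kappa(c_{\bv_+}\cdot):F_*\cl\to\co_X$ is compatible with each $B\times B$-orbit closure, and $\kappa$ is compatible with each $G\times G$-orbit closure. In both cases the section induced on the orbit vanishes nowhere.
\end{lem}

\begin{proof}
Let $V$ be a $B\times B$-orbit closure. The set $\bB\bv_-$ spans $\bSt$, so $c_{\bv_-}$ does not vanish identically on $V$. At the generic point of $V$ we have $\kappa(c_{\bv_+}t)=\varphi_+(t/c_{\bv_-})$, which proves the first claim. The second follows because the translates of $c_{\bv_+}$ generate $\cl$. The induced sections are nonzero since $\varphi_+(1)=1$, and they are eigenvectors for a transitive group.
\end{proof}

\subsection{$H$-Schubert varieties}
We consider closed connected reductive subgroups $H\subset\bG$ with the following property.
\begin{itemize}
\item[$(*)$] The scheme $H\cap\bB$ is a Borel subgroup $B_H$ of $H$, and the character $2\rho_H-(\rho\boxtimes\rho)|_{B_H}$ is dominant.
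\end{itemize}
Here $2\rho_H$ is the sum of the positive roots of $H$. An \emph{$H$-Schubert variety} is a set $H\cdot V$ with $V$ a $B\times B$-orbit closure. It is closed because $H/B_H$ is complete.

The groups $H=1$ and $H=\diag(G_{\rm sc})$ give the $B\times B$-orbit closures and the $G$-Schubert varieties. The $\mathcal R$-Schubert varieties come from graphs of isomorphisms between derived groups of standard Levi subgroups \cite[proof of Prop.~12.1]{HT2}. In these cases the character in $(*)$ is zero. Another example is $Sp_{2n}\times1$ for $G=SL_{2n}$.

\begin{lem}\label{vector}
If $H$ satisfies $(*)$, then the $\Lie H$-submodule of $\bSt$ generated by $\bv_+$ contains a nonzero $H$-stable subspace $\bSt_H$. For $H=1$ we may take $k\bv_+$, and for $H=\diag(G_{\rm sc})$ we may take $k\nu$.
\end{lem}

\begin{proof}
Let $\mathcal N$ be the line bundle on $H/B_H$ whose fiber at the base point is dual to $k\bv_+$. Linear forms on $\bSt$ give sections of $\mathcal N$. With $F$ now the relative Frobenius morphism, we get an equivariant map $\bSt^*\otimes\co\to F_*\mathcal N$.

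At the base point its transpose is $x\mapsto x\bv_+$, defined on the restricted enveloping algebra of the nilradical $\mathfrak u_H^-$ opposite to $B_H$. As $\mathfrak u_H^-\cap\Lie\bB=0$, this map is injective by the Poincar\'e--Birkhoff--Witt theorem. Thus $(F_*\mathcal N)^\vee$ is a subbundle of $\bSt\otimes\co$. Its global sections are constant, so they form an $H$-stable subspace of its fiber at the base point.

By duality $(F_*\mathcal N)^\vee\simeq F_*(\omega^{1-p}\otimes\mathcal N^{-1})$, and this has nonzero sections by $(*)$. For the diagonal the line bundle is trivial, so the sections form an invariant line.
\end{proof}

\begin{prop}\label{key}
Let $X$ be any embedding, $a\in\bSt_H$ and $b\in\bSt$. Then $\varphi_{a,b}$ is compatible with all $H$-Schubert varieties.
\end{prop}

\begin{proof}
By Section~\ref{emb} we may take $X$ smooth, projective and toroidal. Fix $V$ and consider the subspace
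$$\{a\in\bSt:\ \varphi_{a,b}(\ci_{H\cdot V})\subset\ci_V\text{ for all }b\}.$$
It contains $\bv_+$ by Lemma~\ref{orbits}. It is stable under $\Lie H$ by \eqref{parts}, because $\ci_{H\cdot V}$ is stable. So it contains $\bSt_H$. Translating by $h\in H$ gives $\varphi_{a,b}(\ci_{H\cdot V})\subset\ci_{hV}$ for all $a\in\bSt_H$ and all $b$. Now intersect over $h$.
\end{proof}

\begin{thm}\label{two}
Let $X$ be any equivariant embedding of $G$.
\begin{enumerate}
\item Let $H$ and $H'$ satisfy $(*)$. For all $\bg$ in a dense open subset of $\bG$, some splitting of $X$ is compatible with all $H$-Schubert varieties and with the $\bg$-translates of all $H'$-Schubert varieties.
\item If $g\in G$ is regular semisimple, some splitting of $X$ is compatible with all $G$-Schubert varieties and their translates by $(g,1)$.
\item If $G$ is simple and adjoint, $X$ is wonderful and $g\neq1$, then the condition on $g$ in {\rm(2)} is necessary.
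\end{enumerate}
\end{thm}

\begin{proof}
Choose nonzero $a\in\bSt_H$ and $a'\in\bSt_{H'}$. Since $\varphi_{a,b}$ is symmetric and equivariant in $a,b$, Proposition~\ref{key} shows that $\varphi_{a,\bg a'}$ is compatible with both families. The function $\langle a,\bg a'\rangle$ of $\bg$ is nonzero because $\bSt$ is simple. This proves (1).

Lift $g$ to $G_{\rm sc}\times Z(G)^\circ$. Up to a nonzero constant, $\langle\nu,(g,1)\nu\rangle$ is the trace of $g$ on $\St$. This is the value of $\delta^{p-1}$ at the semisimple part of $g$, so it is nonzero exactly when $g$ is regular semisimple. This proves (2).

For (3), let $Y\simeq G/B\times G/B$ be the closed orbit. Let $E_1,\dots,E_l$ be the components of the complement of its open $G$-orbit. Then $Y$ and the $E_i$ are $G$-Schubert varieties. The $E_i$ have distinct classes, and $2\sum E_i$ is anticanonical on $Y$. The stabilizer of $E_i$ in $G\times1$ is a proper normal subgroup, hence trivial. So the $2l$ divisors $E_i$ and $(g,1)E_i$ are distinct.

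A section of $\omega_Y^{1-p}$ compatible with these divisors vanishes to order at least $p-1$ on each, and is therefore unique up to a scalar. The map $\varphi_{\nu,(g,1)\nu}$ induces such a section. It is nonzero by Lemma~\ref{orbits}, since $c_a|_Y\ne0$ for $a\ne0$. Hence a compatible splitting can exist only if $\langle\nu,(g,1)\nu\rangle\neq0$.
\end{proof}

Inside the closed orbit, the intersections of the two families in (2) include the regular semisimple Lusztig varieties. These were shown to be split in \cite{BHL}.

\subsection{The splitting $\varphi$}
The vectors $v_+$ and $v_-$ pair nontrivially, so we may scale $\nu$ to have $\langle\nu,b_0\rangle=1$. From now on
$$\varphi=\varphi_{\nu,b_0}.$$
This splitting is compatible with all $G$-Schubert varieties and all $B\times B^-$-orbit closures. It is the splitting of \cite[Prop.~9.9]{HT2}, since the push-forward constructed there has the form $\varphi_{a,b_0}$ with $a$ a diagonal invariant. The proofs below use only the definition just given.

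\section{Splittings along ample divisors}

In this section $X$ is any projective embedding and $H$ satisfies $(*)$. Each closed $G\times G$-orbit has a unique $B\times B$-fixed point $z$. If $H\cdot V$ meets that orbit, then so does $V$, and hence $z\in V$. Thus the family $\mathcal F_z$ of $H$-Schubert varieties meeting the orbit has the smallest member $H\cdot z$.

\begin{thm}\label{ample}
\begin{enumerate}
\item Let $E$ be an effective Cartier divisor on $X$. There is a stable splitting of $X$ along $E$ compatible with all members of $\mathcal F_z$ if and only if $E$ does not contain $H\cdot z$.
\item A family of $H$-Schubert varieties is compatible with a stable splitting of $X$ along an ample divisor if and only if its members have a common point.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Call a global section $t$ of a line bundle $\cm$ \emph{split} if $\theta(t)=1$ for some $\theta:F^e_*\cm\to\co_X$ compatible with all members of $\mathcal F_z$. A split section does not vanish identically on $H\cdot z$. We must prove the converse.

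We first find one split section of an ample bundle. Take $0\ne a\in\bSt_H$. For general $\bg\in\bG$ we have $\langle a,\bg\bv_+\rangle\neq0$, and the orbit of $z$ under $\bB'=\bg\bB\bg^{-1}$ is open in $\bG z$. Take a $\bG$-linearized very ample bundle, and among the restrictions of its sections to $\bG z$ take a nonzero $\bB'$-eigenvector. By geometric reductivity, some power of it extends to a $\bB'$-eigensection $s$ on $X$ \cite[Thm.~1.1]{Kn}. Thus $s$ is a section of a linearized ample bundle $\mathcal A$, and $s(z)\ne0$.

The zero set of $s$ is a union of $\bB'$-orbit closures. By Proposition~\ref{key}, the map $\varphi_{a,\bg\bv_+}$ is compatible with these and with $\mathcal F_z$. So $s$ is split by Lemma~\ref{iterate}.

We now use a form of the splitting prime of \cite{AE}. Each $\theta(t)$ is a constant, so the nonsplit sections of $\cm$ form a vector space. A product $tt'$ is split if and only if both factors are. Indeed, if $\theta(tt')=1$, then $\theta(t'\cdot)$ splits $t$. Conversely, if $\theta$ and $\theta'$ split $t$ and $t'$, then $\theta'\circ(\theta\otimes1)(t'^{\,p^e-1}\cdot)$ splits $tt'$.

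Hence the nonsplit sections span a homogeneous prime ideal in $\bigoplus_n{\rm H}^0(X,\mathcal A^n)$. This ideal is $H$-stable, contains the ideal of $H\cdot z$, and does not contain $s$. Its zero set is then a nonempty $H$-stable subset of $H\cdot z$, so it equals the ideal of $H\cdot z$.

Finally, let $t\in{\rm H}^0(X,\cm)$ be nonzero on $H\cdot z$. For large $n$ choose a section $t'$ of $\mathcal A^n\otimes\cm^{-1}$ that is nonzero on $H\cdot z$. Then $tt'$ is split, and so is $t$.

(2) Let $x$ be a common point of the $H\cdot V_i$. The sets $\bG\cdot V_i$ are closed and contain $\bG x$, so they share a closed orbit. The family therefore lies in some $\mathcal F_z$, and (1) applies.

Conversely, a compatible stable splitting along an ample divisor is compatible with everything built from the family by unions and intersections. These sets are connected, by Section~\ref{coh} with $\cm=\co_X$. If $Y$ is a nonempty intersection of members and $\cx$ is another member, then $Y\cup\cx$ is connected. So $Y\cap\cx\neq\emptyset$, and induction finishes the proof.
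\end{proof}

\begin{cor}\label{vanishing}
Let $Y\subset X$ be a union of $H$-Schubert varieties with a common point, or an irreducible subvariety compatible with $\varphi$. Then $Y$ is stably split along an ample divisor, and ${\rm H}^i(Y,\cm)=0$ for $i>0$ and every nef $\cm$ on $Y$. For every nef $\cm$ on $X$ the map
$${\rm H}^0(X,\cm)\to{\rm H}^0(Y,\cm)$$
is surjective.
\end{cor}

\begin{proof}
The first case follows from Theorem~\ref{ample} and Section~\ref{coh}. In the second case, let $V$ be the smallest $B\times B^-$-orbit closure containing $Y$. It is normal and compatible with $\varphi$. An eigensection of a linearized very ample bundle gives an ample divisor on $V$ that is a union of orbit closures and misses the open orbit. So Lemma~\ref{iterate} and Section~\ref{coh} apply to $Y\subset V$. Restriction from $X$ to $V$ is surjective by the first case with $H=1$, after a translation.
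\end{proof}

\section{$G$-stable pieces}

In this section $X$ is smooth, projective and toroidal, and $p$ is arbitrary.

\subsection{The structure of a piece}\label{piece}
Let $O$ be a $G\times G$-orbit. There are a subset $I\subset\Delta$, a central subtorus $Z$ of $L_I$, and a point $h\in O$ whose stabilizer is the smooth group
$$\{(u^-lz,\,ul):\ u^-\in U_I^-,\ u\in U_I,\ l\in L_I,\ z\in Z\}.$$
See \cite[Prop.~5.3]{HT1}. The group $Z$ is a torus because it is the stabilizer of a point in the normal toric variety $\overline T$.

For $w\in W^I$ put $O_w=(B\dot w,B)h$ and $S=G\cdot O_w$. These sets $S$ are the \emph{pieces}. They are locally closed and partition $O$, and their closures are $G$-Schubert varieties \cite[Sect.~8]{HT2}. Let $K$ be the largest subset of $I$ with $wK=K$, and put $N=(P_K\dot w,P_K)h$. Then
\begin{equation}\label{iso}
G\times_{P_K}N\simeq S.
\end{equation}
For the wonderful compactification this is \cite[Prop.~1.12]{He}. The general case follows by composing the resulting morphism to $G/P_K$ with the map to the wonderful compactification.

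Fix a piece $S$ and write
$$L=L_K,\qquad L_w=L\dot w/Z,\qquad B_w=(B\cap L)\dot w/Z,\qquad T_w=T\dot w/Z.$$
The group $L$ acts on $L_w$ by conjugation. The next lemma is a form of Lusztig's description of the orbits in a piece \cite{L2}.

\begin{lem}\label{retract}
There is a smooth $P_K\times P_K$-equivariant surjection $r:N\to L_w$ with $r((l\dot w,1)h)=l\dot wZ$ and $r^{-1}(B_w)=O_w$. Its fibers are single $\diag(U_K)$-orbits.
\end{lem}

\begin{proof}
Since $w\in W^I$ and $wK=K$, we have
$$\dot w(U_K\cap L_I)\dot w^{-1}\subset U_K,\qquad \dot wU_I^-\dot w^{-1}\cap P_K\subset U_K.$$
So the stabilizer scheme of $(\dot w,1)h$ in $P_K\times P_K$ fixes $\dot wZ$, where $P_K\times P_K$ acts on $L_w$ through $L\times L$. This defines $r$. It is smooth because the orbit map of $L_w$ is smooth. Its fibers are the $U_K\times U_K$-orbits, which gives $r^{-1}(B_w)=O_w$.

Let $m=l\dot w$. The stabilizer of $(m,1)h$ contains $1\times U_I$ and the pairs $(mum^{-1},u)$ with $u\in U_K\cap L_I$. Hence its $\diag(U_K)$-orbit is open in the fiber provided that
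$$\Lie U_I+(1-\Ad m)\Lie(U_K\cap L_I)=\Lie U_K.$$
It suffices to show that $\Ad m$, followed by projection along $\Lie U_I$, is nilpotent on $\Lie(U_K\cap L_I)$. This operator moves the weight spaces of $Z(L)^\circ$ according to $w$. Since $w(R_I^+)\subset R^+$, if the $w$-orbit of a root stays in $R_I$, so does the orbit of each simple root in its support. The roots with this property therefore form $R_K$, and nilpotence follows. Finally, the orbit is closed, being an orbit of a unipotent group in an affine variety.
\end{proof}

Thus $G$-stable subvarieties of $S$ correspond to $L$-stable subvarieties of $L_w$. The correspondence preserves orbits, codimensions and strong $F$-regularity, and $k[S]^G=k[L_w]^L$.

\subsection{Invariant functions}
Put
$$\Gamma=\{\gamma\in W_K:\gamma w=w\gamma\},\qquad \Lambda=\{\lambda\in X^*(T):w\lambda=\lambda,\ \lambda|_Z=1\}.$$
The functions $x^\lambda(t\dot w)=\lambda(t)$, $\lambda\in\Lambda$, span the ring $k[\Lambda]$ of invariants of $T$ acting on $T_w$ by conjugation. Set $T_S=\Spec k[\Lambda]$. Conjugation gives an action of $\Gamma$ on $T_S$ with $\gamma x^\lambda\in k^*x^{\gamma\lambda}$. It is faithful because $\Lambda$ contains the sum of $R_K^+$. The following twisted Chevalley theorem has the classical proof by characters.

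\begin{lem}\label{chevalley}
Restriction to $T_w$ is an isomorphism $k[L_w]^L\simeq k[\Lambda]^\Gamma$.
\end{lem}

\begin{proof}
By \eqref{iso} and $S=G\cdot O_w$, each element of $L_w$ is conjugate into $B_w$. Conjugation by the sum of the positive coroots of $L$ contracts $B_w$ to $T_w$. So restriction is injective.

Let $\lambda\in\Lambda$ be dominant for $L$. On the simple $L$-module of highest weight $\lambda$, conjugation by $\dot w$ is realized by an operator $\sigma$ fixing the highest weight vector. The function $l\dot w\mapsto{\rm tr}(l\sigma)$ is invariant, and it restricts to $x^\lambda$ plus lower terms. Every $\Gamma$-orbit in $\Lambda$ contains a dominant weight, because the shortest element of $W_K$ making a $w$-invariant weight dominant commutes with $w$. Surjectivity follows by induction on the dominance order.
\end{proof}

We obtain a $G$-invariant morphism $\chi:S\to T_S/\Gamma$. For a $p$-subgroup $Q\subset\Gamma$, let $F_Q\subset T_S/\Gamma$ be the image of the fixed point set $T_S^Q$. Define the reduced closed subvariety
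$$S_Q=\chi^{-1}(F_Q).$$
For $Q=1$ this is $S$.

\subsection{Lifting the splitting}
Put $S_0=G\times_BO_w$. By \eqref{iso}, the map $\pi:S_0\to S$ is proper and surjective. The composition $O_w\to B_w\to T_w\to T_S$ defines a $G$-invariant map $S_0\to T_S$ lifting $\chi\circ\pi$. The construction in the next proof follows \cite[Sect.~5--7]{HT2}.

\begin{lem}\label{lift}
The splitting $\varphi$ of $S$ extends to a splitting of $S_0$. The extension acts on $k[\Lambda]$ by the map $\psi$ with $\psi(x^\lambda)=x^{\lambda/p}$ for $\lambda\in p\Lambda$, and $\psi(x^\lambda)=0$ otherwise.
\end{lem}

\begin{proof}
The function $g\mapsto(g,g)\bv_+$ is an invariant element $\sum s_i\otimes a_i$ of ${\rm H}^0(G/B,\omega^{1-p})\otimes\bSt$. Consider $\Psi=\sum s_i\boxtimes\varphi_{a_i,b_0}$ on $G/B\times X$. On functions from $X$ it acts as $\varphi_{a,b_0}$, where $a=\sum s_i(1)^pa_i$ is a diagonal invariant. Take the $a_i$ to be a basis. The $s_i$ then span the image of the multiplication map from $\St\otimes\St$, which contains a splitting of $G/B$ \cite[Sect.~6.1]{HT2}. So $a\neq0$, and after scaling $\Psi$ extends $\varphi$.

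Use the chart $U^-\times X\to G/B\times X$, $(u,x)\mapsto(uB,u\cdot x)$. Write $u^{-1}\cdot b_0=\sum f_j(u)b_j$, with the $f_j$ distinct monomials in root coordinates $y_\alpha$ on $U^-$. By equivariance of $\kappa$, in this chart $\Psi$ is a scalar multiple of
$$\sum_j\tau(f_j\cdot)\boxtimes\varphi_{\bv_+,b_j},$$
where $\tau$ is the Frobenius trace in the coordinates $y_\alpha$. By Lemma~\ref{orbits} it is compatible with $U^-\times\overline{O_w}$. So it induces the required splitting of $S_0$.

The map $\tau$ kills the monomials not divisible by $\prod y_\alpha^{p-1}$. The vector $b_0$ has diagonal weight zero, and the lowest diagonal weight of $\bSt$ is $-2(p-1)\rho$. Hence only $f_j=\prod y_\alpha^{p-1}$ contributes to $\Psi(1\otimes f)$, and its $b_j$ lies in $k\bv_-$. As $\Psi(1)=1$, we get $\Psi(1\otimes f)=1\otimes\varphi_+(f)$.

The splitting $\varphi_+$ is $T\times T$-invariant, so it kills the eigenfunction $x^\lambda$ on $O_w$ unless $\lambda\in pX^*(T)$. In that case $\lambda\in p\Lambda$, because $Z$ is a torus, and $\varphi_+(x^\lambda)=x^{\lambda/p}$.
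\end{proof}

Let $S'$ be the normalization of $S$ in the compositum of $k(S)$ and $k(T_S)$ inside $k(S_0)$. An element of $k[\Lambda]\cap k(S)$ is invariant and integral over $k[S]$, so it lies in $k[\Lambda]^\Gamma$. The compositum is therefore Galois over $k(S)$ with group $\Gamma$. So $\Gamma$ acts on $S'$, commuting with $G$, and $S'/\Gamma=S$. The map $S'\to T_S$ is $\Gamma$-equivariant, and $S_0\to S'$ is surjective. It follows that
\begin{equation}\label{onto}
S_0\to S\times_{T_S/\Gamma}T_S\quad\text{is surjective.}
\end{equation}

The next two lemmas use relative traces, a standard tool of modular invariant theory (cf.\ \cite{Fl}).

\begin{lem}\label{fixed}
For every $p$-subgroup $Q\subset\Gamma$, the image of $(S')^Q$ in $S$ is compatible with $\varphi$.
\end{lem}

\begin{proof}
By Lemma~\ref{lift}, the extension of $\varphi$ to $k(S')$ preserves $\co_{S'}=\pi_*\co_{S_0}\cap k(S')$. It commutes with $\Gamma$. So it preserves the ideal
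$$\sum_{Q'\subsetneq Q}\Tr_{Q'}^Q\big(\co_{S'}^{Q'}\big)\subset\co_{S'}^Q.$$
These traces vanish at the $Q$-fixed points, since each index is divisible by $p$. At a point with stabilizer $Q'\neq Q$, some trace from $Q'$ is nonzero. The ideal is radical, so it is the ideal of the image of $(S')^Q$ in $S'/Q$. Now intersect it with $\co_S$.
\end{proof}

\begin{lem}\label{primes}
The zero set of a $\psi$-stable prime ideal $\mathfrak p\subset k[\Lambda]^\Gamma$ is $F_Q$ for some $p$-subgroup $Q$.
\end{lem}

\begin{proof}
Let $t\in T_S$ lie over the zero set, and let $Q$ be a Sylow $p$-subgroup of its stabilizer $\Gamma_t$. It suffices to show that $\mathfrak p$ vanishes on $T_S^Q$. The zero set is then a finite union of sets $F_Q$, and it is irreducible.

Suppose that $f=\sum a_\lambda x^\lambda\in\mathfrak p$ does not vanish identically on $T_S^Q$. The group $Q$ permutes the terms of $f$, and the sum over a nontrivial orbit vanishes on $T_S^Q$. So some nonzero term $y$ is $Q$-invariant. It is a unit, and $\psi^e(y^{-1}f)=1$ for large $e$.

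Choose a $\Gamma_t$-invariant $g\in k[\Lambda]$ equal to $1$ at $t$ and to $0$ on the rest of $\Gamma t$. Since $\psi$ commutes with $\Gamma$,
$$\Tr_Q^\Gamma(g)=\psi^e\big(f\cdot\Tr_Q^\Gamma(g^{p^e}y^{-1})\big)\in\mathfrak p.$$
But its value at $t$ is $[\Gamma_t:Q]\neq0$, a contradiction.
\end{proof}

\section{The compatibly split subvarieties}

\subsection{The geometry of $S_Q$}
Keep the notation of Section 6. Recall that a domain $A$ is \emph{strongly $F$-regular} if each nonzero element is sent to $1$ by some map $F_*^eA\to A$. This property implies normality, ascends along smooth maps, and descends along faithfully flat maps.

We need the fact that the unipotent variety of $SL_n$ is strongly $F$-regular. It is isomorphic to an open subset of a Schubert variety in the affine Grassmannian of $GL_n$ \cite{L1}, and these Schubert varieties are globally $F$-regular \cite{C}.

\begin{prop}\label{model}
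Assume that $p$ is good and that $T_S^Q\ne\emptyset$. Then $S_Q$ is irreducible, and $F_Q$ has a dense open subset $F^\circ$ with the following properties.
\begin{enumerate}
\item The open subset $\chi^{-1}(F^\circ)$ of $S_Q$ is strongly $F$-regular.
\item Each fiber of $\chi$ over $F^\circ$ has a dense $G$-orbit whose complement has codimension at least two.
\item These dense orbits lie in the image of $(S')^Q$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the type of $Q$.}
The group $\Gamma$ acts on $\Lambda\otimes\mathbb R$ as a reflection group. Its standard parabolic subgroups are the centralizers of $w$ in $W_J$, for $w$-stable $J\subset K$ \cite[1.32]{St}. After conjugating $Q$, the pointwise stabilizer of its fixed subspace is such a subgroup $\Gamma'$. Then $Q$ lies in $\Gamma'$ and in no proper parabolic subgroup of $\Gamma'$.

The group $\Gamma'$ has one irreducible factor for each $w$-orbit of connected components of $J$. If a component $J_0$ has an orbit of length $m$, the factor is the centralizer in $W_{J_0}$ of the diagram automorphism $w^m$. Every proper parabolic subgroup of this factor has index divisible by $p$.

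The Weyl groups of types $B_n$, $D_n$, $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ have proper parabolic subgroups of respective indices
$$2^n,\quad 2^{n-1},\quad 6,\quad 24,\quad 27,\quad 576,\quad 17280.$$
Only bad primes for the type in question divide these numbers. A nontrivial diagram automorphism gives a factor of type $B_n$ ($n\geq1$), $F_4$ or $G_2$. It cannot occur within a simple factor of $G$ of type $A$, and the last two cases occur only within type $E$.

As $p$ is good, $w^m$ is therefore trivial on $J_0$, and $J_0$ has type $A_{q-1}$. All $\binom qi$ with $0<i<q$ are divisible by $p$, so $q$ is a power of $p$. Moreover, $Q$ acts transitively on the $q$ letters.

\emph{Step 2: a model in the Levi subgroup.}
Let $M=L_J$, let $C$ be its connected center, and put $M_w=M\dot w/Z$. The isogeny
$$C\times\prod SL_q^{\,m}\to M,$$
with one term in the product for each orbit of components, has infinitesimal kernel. So it is bijective. After changing $\dot w$ by an element of $T$, we may assume that it acts on each $SL_q^{\,m}$ by a cyclic shift. With the factors suitably ordered, the twisted conjugacy class of $(g_1,\dots,g_m)$ is determined by the conjugacy class of $g_1\cdots g_m$.

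On points, $T_S$ is thus the product of the image of $C\dot w$ with the diagonal tori of the groups $SL_q$. The group $\Gamma'$ permutes the diagonal entries. A transitive permutation group fixes only the identity of such a torus. So $T_S^Q$ is the image of $C\dot w$. It is irreducible, and its general point has stabilizer $\Gamma'$. By \eqref{onto}, $S_Q$ is the image of the preimage of $T_S^Q$ in $S_0$, and is therefore irreducible.

Let $\cu\subset M_w$ be the image of $\tilde\cu\dot w$, where
$$\tilde\cu=C\times\prod\{(g_1,\dots,g_m):\ g_1\cdots g_m\text{ is unipotent}\}.$$
The unipotent variety of $SL_q$ is cut out, as a scheme, by the vanishing of the $q-1$ middle coefficients of the characteristic polynomial. These are homogeneous, so the variety is stable under the center $\mu_q$. Hence $\tilde\cu$ is stable under the kernel of the isogeny, and $\tilde\cu\to\cu$ is faithfully flat. So $\cu$ is strongly $F$-regular.

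For $t\in T_S^Q$, let $\cu_t\subset\cu$ be the part whose $C$-coordinate maps to $t$. Its $M$-orbits correspond to the unipotent classes of $\prod SL_q$. The regular class gives a dense orbit whose complement has codimension at least two.

\emph{Step 3: passing from $M$ to $L$.}
On $\cu_t$, the invariant function $\det(1-\Ad x\mid\Lie L/\Lie M)$ equals its value at a point $c\dot w$ with $c\in C$. That value is a product of terms $1-\epsilon\beta(c)$, where $\epsilon\in k^*$ and $\beta$ is the sum of a $w$-orbit in $R_K\setminus R_J$. Each $\beta$ is nontrivial on $C$, so the determinant is nonzero for general $t$.

For such $t$, the map $L\times_MM_w\to L_w$ is \'etale along $L\times_M\cu_t$. Also, for $x\in\cu_t$ and $U'=U_J\cap L$, the $U'$-conjugacy class of $x$ is open and closed in $U'x$, and so equals $U'x$. By \eqref{onto}, every point of $L_w$ over the image of $t$ is conjugate to a point of $B_w$ over $t$. It is therefore conjugate to a point of $\cu_t$.

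Lemma~\ref{chevalley} holds for $M$ with the same proof, and gives a map $M_w\to T_S/\Gamma'$. The preimage of $F_Q$ in $M_w$ is the union of $\cu$ with closed sets lying over the translates $\gamma T_S^Q\neq T_S^Q$. These miss $\cu_t$ for general $t$. So over a suitable $F^\circ$, the variety $L\times_M\cu$ is \'etale and surjective onto the reduced preimage of $F^\circ$ in $L_w$. With Lemma~\ref{retract}, this proves (1) and (2).

\emph{Step 4: fixed points.}
Let $t$ be general. Take $x\in\cu_t$ with all $g_j$ upper unitriangular and all products $g_1\cdots g_m$ regular. Then $B\cap M$ is the only Borel subgroup of $M$ normalized by $x$. For $s\in r^{-1}(x)$, the fiber $\pi^{-1}(s)$ is the variety of Borel subgroups of $L$ normalized by $x$.

The sum of the coroots of $R_K^+\setminus R_J$ is a cocharacter that centralizes $x$ and has centralizer $M$ in $L$. Each connected component of $\pi^{-1}(s)$ contains a point $B'$ fixed by this cocharacter. Then $B'\cap M$ is a Borel subgroup of $M$, so it equals $B\cap M$. Thus $B'=v(B\cap L)v^{-1}$ with $v\in W_K$. Since $\dot w$ normalizes $B'$, we have $v\in\Gamma$.

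This component maps to $v^{-1}t\in T_S$. If $v^{-1}t=t$, then $v\in\Gamma'$, and $B'\cap M=B\cap M$ forces $v=1$. So exactly one component lies over $t$. Hence $S'$ has exactly one point over $(s,t)$, and that point is fixed by $Q$. This proves (3).
\end{proof}

\begin{prop}\label{stable}
If $p$ is good, the irreducible $G$-stable subvarieties of $S$ compatible with $\varphi$ are exactly the nonempty $S_Q$.
\end{prop}

\begin{proof}
The image of $(S')^Q$ is closed and lies in $S_Q$. By Proposition~\ref{model}(3) it equals $S_Q$. So $S_Q$ is compatible by Lemma~\ref{fixed}.

Let $Y$ be irreducible, $G$-stable and compatible. The invariant functions vanishing on $Y$ form a prime ideal of $k[\Lambda]^\Gamma$, which is $\psi$-stable by Lemma~\ref{lift}. By Lemma~\ref{primes}, $\chi(Y)$ is dense in some $F_Q$. In particular $Y\subset S_Q$.

The diagonal orbit of the line $kb_0$ is dense in its $\bG$-orbit, so it spans $\bSt$. Hence the $G$-stable compatible subvarieties $Y$ and $S_Q$ are compatible with all $\varphi_{\nu,b}$. They are thus compatible with the diagonally equivariant map
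$$\theta=\kappa(c_\nu\cdot):F_*\cl\to\co.$$

On the normal variety $\Omega=\chi^{-1}(F^\circ)$, the map $\theta$ induces a nonzero section of the rank one reflexive sheaf $\mathcal Hom(F_*\cl,\co_\Omega)$. Its divisor is $G$-stable. By Proposition~\ref{model}(2), no $G$-stable prime divisor dominates $F^\circ$. After shrinking $F^\circ$, the section $\theta$ therefore generates this sheaf as an $F_*\co_\Omega$-module.

Trivialize $\cl$ locally. Every map $F_*^e\co_\Omega\to\co_\Omega$ then has the form $\theta^e(f\cdot)$ \cite[Lem.~3.9]{Sc}, and so preserves the ideal of $Y$. Since $Y$ meets $\Omega$ and $\Omega$ is strongly $F$-regular, this ideal is zero. Hence $Y=S_Q$.
\end{proof}

\subsection{Reduction to the $G$-stable case}
The next two propositions hold for every $p$.

\begin{prop}\label{reduce}
Let $X$ be smooth, projective and toroidal, and let $Y$ be irreducible and compatible with $\varphi$. Then $\overline{G\cdot Y}$ is compatible with $\varphi$, and $Y$ is a component of its intersection with a $B\times B^-$-orbit closure.
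\end{prop}

\begin{proof}
Let $O^-\subset O$ be the $B\times B^-$-orbit and the $G\times G$-orbit containing the generic point of $Y$. Put $Y^\circ=Y\cap O^-$, and let $E$ be the divisor of $c_\nu$ on $O$. By Lemma~\ref{orbits}, translated by $(1,w_0)$, the splitting induced by $\varphi$ on $O^-$ has divisor $E|_{O^-}$. So $Y^\circ$ is a center of $E|_{O^-}$.

The action map $m:G\times O^-\to O$ is smooth, because stabilizers on $O$ are smooth and
$$\Lie\diag(G)+\Lie(B\times B^-)=\Lie(G\times G).$$
As $E$ is $G$-stable, $m^*E$ is the pull-back of $E|_{O^-}$ under the projection. Apply Lemma~\ref{smooth} first to the projection and then to $m$. It shows that $O\cap\overline{G\cdot Y}$ is a center of $E$, and that $G\times Y^\circ$ is a component of its preimage $G\times(O^-\cap\overline{G\cdot Y})$. This gives the second claim. By Lemma~\ref{orbits}, $E$ is the divisor of $\kappa(c_\nu\cdot)$ on $O$, which gives the first.
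\end{proof}

As in \cite{KLS,P}, we pass to a projection by means of cohomology.

\begin{prop}\label{descent}
Let $f:\tilde X\to X$ be a toroidal resolution of a projective embedding. Every irreducible $\varphi$-compatible $Y\subset X$ is the image of an irreducible $\varphi$-compatible subvariety of $\tilde X$.
\end{prop}

\begin{proof}
Choose an irreducible compatible $\Sigma\subset\tilde X$ that is minimal with $f(\Sigma)\supset Y$. Apply Corollary~\ref{vanishing} to pull-backs of powers of an ample bundle on $X$. It shows that $\co_X\to f_*\co_\Sigma$ is surjective, so $f_*\co_\Sigma=\co_{f(\Sigma)}$.

Let $O^-$ be the $B\times B^-$-orbit containing the generic point of $\Sigma$. Then $\Sigma\setminus O^-$ is compatible. By minimality, $Y$ meets the open set $\Omega=f(\Sigma)\setminus f(\Sigma\setminus O^-)$. The fibers of $\Sigma$ over $\Omega$ are complete and lie in the affine variety $O^-$, so they are finite. Hence $\Sigma\to f(\Sigma)$ is an isomorphism over $\Omega$. The closure of the preimage of $Y\cap\Omega$ is then compatible and maps onto $Y$.
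\end{proof}

\subsection{Conclusions}

\begin{thm}\label{main}
Assume that $p$ is good for $G$.
\begin{enumerate}
\item Let $X$ be smooth, projective and toroidal. The irreducible $G$-stable subvarieties compatible with $\varphi$ are exactly the nonempty sets $\overline{S_Q}$, where $S$ is a piece and $Q$ is a $p$-subgroup of its group $\Gamma$.
\item For the same $X$, the irreducible subvarieties compatible with $\varphi$ are exactly the components of the sets $\overline{S_Q}\cap V$, where $V$ is a $B\times B^-$-orbit closure.
\item In an arbitrary projective embedding, the irreducible subvarieties compatible with $\varphi$ are exactly the images of those in any toroidal resolution.
\end{enumerate}
\end{thm}

\begin{proof}
The generic point of an irreducible subvariety lies in a unique piece, so (1) follows from Proposition~\ref{stable}. Components of intersections, and images, of compatible subvarieties are compatible. So (2) and (3) follow from Propositions~\ref{reduce} and~\ref{descent}.
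\end{proof}

Compatibility is a local condition, so by Section~\ref{emb} the theorem determines the compatible subvarieties of every embedding.

\begin{cor}\label{exact}
Let $X$ be any embedding and $p$ any prime. The irreducible $G$-stable subvarieties compatible with $\varphi$ are exactly the $G$-Schubert varieties if and only if $p\nmid|W|$.
\end{cor}

\begin{proof}
Suppose that $p\nmid|W|$. Then $p$ is good and every $Q$ is trivial. We may assume that $X$ is projective. Write an irreducible $G$-stable compatible $Y$ as $f(\Sigma)$, using Proposition~\ref{descent}. Then $\overline{G\cdot\Sigma}$ is a $G$-Schubert variety by Proposition~\ref{reduce} and Theorem~\ref{main}(1). So is its image $Y$.

Suppose that $p$ divides $|W|$. Take $S=G$ and a nontrivial $p$-subgroup $Q\subset W$. The fiber of $S_0=G\times_BB$ over $1$ is connected, so $S'$ has a single point over $1$. By Lemma~\ref{fixed}, the image of $(S')^Q$ is a proper $G$-stable compatible subset of $G$ containing $1$. But the only $G$-Schubert variety meeting $G$ is $X$.
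\end{proof}

\section{Two examples}

Both examples use the following lemma.

\begin{lem}\label{trace}
Let $Y'\to Y$ be a finite surjective separable morphism of normal irreducible varieties, of degree divisible by $p$. Suppose that $y\in Y$ has only one preimage. Then $\Tr(\co_{Y'})$ defines a proper closed subset of $Y$ containing $y$. This subset is compatible with every splitting of $Y$ that extends to $Y'$.
\end{lem}

\begin{proof}
The trace is nonzero by separability, and it commutes with the splitting. The value of $\Tr(f)$ at $y$ is the degree times the value of $f$ at the preimage, which is zero.
\end{proof}

\subsection{The extra subvarieties cannot be avoided}

\begin{prop}
Let $X$ be the wonderful compactification of $G=PGL_{p+2}$. Every splitting of $X$ compatible with all $G$-Schubert varieties is compatible with some other irreducible $G$-stable subvariety.
\end{prop}

\begin{proof}
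Take $I=\{\alpha_2,\dots,\alpha_p\}$. Let $w_1$ be the transposition of $1$ and $p+2$, and let $w=s_1w_1$. Both lie in $W^I$, with $w<w_1$ and $l(w)=l(w_1)-1$. Let $S$ and $S_1$ be the pieces of $w$ and $w_1$, and put $\cx=\overline S$. The codimension of a piece in its $G\times G$-orbit is the length of its index \cite{L2}, and $O_{w_1}\subset\overline{O_w}$ \cite[Prop.~6.3]{HT1}. So $\overline{S_1}$ is a divisor in $\cx$.

For $w$ we have $K=\{\alpha_3,\dots,\alpha_p\}$, whereas $w_1$ fixes all of $I$. Put
$$N=(P_K\dot w,P_K)h,\qquad N_1=(P_K\dot w_1,P_K)h\subset\overline N.$$
The variety $G\times_{P_K}\overline N$ is normal, and it is proper and birational over $\cx$.

Apply \eqref{iso} and Lemma~\ref{retract} to $w_1$. They show that $E=G\times_{P_K}N_1\to S_1$ is induced from a smooth base change of the conjugation map $PGL_p\times_PP\to PGL_p$, where $P$ is the stabilizer of a line. That map is generically \'etale of degree $p$, and its fiber over $1$ is $\mathbb P^{p-1}$. Hence $\cx$ is not normal along $S_1$. The divisor $\overline E$ maps birationally onto a component $E'$ of the conductor locus in the normalization $\cx^n$.

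Let $\theta$ be a splitting compatible with $\cx$ and $\overline{S_1}$, and let $\mathfrak c$ be the conductor of $\cx$. For $x\in\mathfrak c$ and $y\in\co_{\cx^n}$ we have
$$y\,\theta(x)=\theta(y^px),\qquad x\,\theta(y)=\theta(x^py).$$
The first identity gives $\theta(\mathfrak c)\subset\mathfrak c$. The second then gives $\theta(y)\mathfrak c\subset\mathfrak c$, so $\theta(y)$ is integral. Thus $\theta$ extends to $\cx^n$, compatibly with $E'$. By the same argument it extends to the normalization of $E'$.

Over $S_1$, that normalization is separable of degree $p$ and has a fiber with one point. Lemma~\ref{trace} gives a nonempty proper $G$-stable compatible subset of $S_1$. The closure of one of its components is not a union of pieces, so it is not a $G$-Schubert variety \cite[Sect.~8]{HT2}.
\end{proof}

\subsection{Bad characteristic}
Let $G$ have type $G_2$, let $p=2$, and take $S=G$. For $Q=\{\pm1\}$ the set $S_Q$ is the unipotent variety $\cu$. It is normal, and the complement of its regular class has codimension two.

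Suppose that Theorem~\ref{main}(1) held in this case, so that $\cu$ is compatible with $\varphi$. The centralizer of a regular unipotent element has an even number of components \cite{Sp}. So the regular class has a connected equivariant \'etale cover of even degree. Let $\cu'$ be the normalization of $\cu$ in this cover. It is \'etale over $\cu$ in codimension one, so $\varphi$ extends to it.

The affine variety $\cu'$ has a dense $G$-orbit, and hence a unique closed orbit. It therefore has a single point over $1$. Lemma~\ref{trace} now gives a nonempty $G$-stable compatible subvariety strictly inside $\cu$. This is not a union of fibers of $\chi$, a contradiction. So the hypothesis on $p$ in Theorem~\ref{main} cannot be dropped.

\end{document}
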